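\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\RCT}{R$\chi$T}
\newcommand{\etap}{\eta^{(\prime)}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MeV}{\text{ MeV}}
\newcommand{\GeV}{\text{ GeV}}

\begin{document}
\title{Model-independent subtraction of the radiative background\\
to Second Class Currents in $\tau$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decays $\tau\to\pi\etap\gamma\nu_\tau$ imitate the second class decays
$\tau\to\pi\etap\nu_\tau$ when the photon is lost. According to Resonance Chiral
Theory, a photon veto at 100 MeV leaves a background of $2\times10^{-7}$ in the
$\eta'$ channel, as large as the expected signal. We show that, at order $\alpha$
and for arbitrary form factors, the lost photons can be subtracted by giving fixed
weights to the events in which the photon is seen. At Belle II energies, photons
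above 100 MeV suffice to cancel exactly all decays with a rest-frame photon energy
above 26 MeV, and this value can be lowered towards an optimal limit of 17 MeV.
The cancellation extends to an arbitrary acceptance and to the background from
$\tau\to\pi\etap\pi^0\nu_\tau$. With the same hadronic input as before, the
remaining background is at most $3.8\times10^{-9}\,r^2$ for the $\eta$ and
$8\times10^{-10}\,r^2$ for the $\eta'$, where $r=1$ if the amplitude is linear in
the photon energy below 100 MeV. For $r=1$ this is at least 250 times less than the
veto leaves.
\end{abstract}

\section{Introduction}

The strong interaction conserves $G=Ce^{i\pi I_2}$ in the isospin limit \cite{LY}.
Non-strange weak currents are called first or second class according to their $G$
parity \cite{Weinberg}, and those of the Standard Model (SM) are first class. A
$\pi\etap$ pair has $G=-1$ but can only be produced by the vector current, which
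has $G=+1$. For this reason Leroy and Pestieau proposed $\tau\to\pi\eta\nu_\tau$ as
a test for Second Class Currents (SCC) \cite{LP}. Isospin breaking induces
branching fractions estimated at $1.7\times10^{-5}$ for the $\eta$ and
$10^{-7}$--$10^{-6}$ for the $\eta'$ \cite{EGR}. The BaBar upper limits are
$9.9\times10^{-5}$ and $4.0\times10^{-6}$ \cite{BaBar}.

Guevara, L\'opez Castro and Roig observed that $G$ parity does not suppress
$\tau\to\pi\etap\gamma\nu_\tau$, which therefore competes with the signal
\cite{GLR,Guevara}. In Resonance Chiral Theory (\RCT) its branching fractions are
$(3.0\pm0.6)\times10^{-5}$ and $(2.2\pm0.4)\times10^{-6}$. The parts with photon
energy below 100 MeV are \cite{Guevara}
\begin{equation}\label{B100}
 \B_{100}(\eta)=(1.2\pm0.6)\times10^{-6},\qquad
 \B_{100}(\eta')=(2\pm1)\times10^{-7}.
\end{equation}
No collider kinematics enters these numbers, so we read the cut as one in the
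$\tau$ rest frame. They depend on couplings that are not known, and a Meson
Dominance Model gives values 20 to 100 times smaller \cite{Guevara}. The $\eta'$
channel was thus left undecided. Ref.~\cite{GLR} found that a cut near 50 MeV might
be needed there, and judged it unrealistic at Belle II because of the low-energy
activity in the calorimeter. Other work has treated virtual photons in these
channels \cite{Tome}, radiative corrections to other two-meson modes \cite{EMR},
and kinematic limits for a lost $\pi^0$ or $K^0$ \cite{Bobrov}. We know of no
improvement on Eq.~(\ref{B100}).

In this work we obtain the effect of a cut well below 50 MeV while using only
photons above 100 MeV. A photon that is soft in the $\tau$ frame is often hard in
the collider frame, and rotational invariance fixes how often. The photons that are
seen therefore determine how many were lost, whatever the form factors are.

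The box spectrum of a decay in flight, from which we start, is well known
\cite{Stecker,AFK}. The closest method is that of Kawabata, Shimizu, Sumino and
Yokoya \cite{KSSY}, who construct energy weights of zero mean for a known
rest-frame spectrum and an unknown boost. Here the boost is known, the spectrum is
not, and the weight must equal one below the detection threshold. We also use two
ideas from sampling theory, inverse-efficiency weights \cite{HT} and calibration
weights \cite{DS}.

We first derive the form of the soft photon spectrum and the size of the
bremsstrahlung. We then give the subtraction in a simple version, with explicit
weights, and in a general version valid for any acceptance. Finally we bound what
is left and compare it with Eq.~(\ref{B100}).

\section{Amplitude and photon spectrum}

For $\tau^-(P)\to\pi^-(p)\etap(p_0)\nu_\tau(p')\gamma(k,\epsilon)$ let $M$ be the
$\tau$ mass, $W=p+p_0+k$ and $s=(p+p_0)^2$. The photon energy in the $\tau$ frame
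is $\omega=P\cdot k/M$. The amplitude is \cite{GLR}
\begin{multline}\label{amp}
 \mathcal{M}=\frac{eG_FV_{ud}^*}{\sqrt2}\,\epsilon^{*\mu}\,
 \bar u(p')\gamma^\nu(1-\gamma_5)\\ \times
 \left[\frac{H_\nu}{-2P\cdot k}(M+\slashed P-\slashed k)\gamma_\mu
 +V^{SI}_{\mu\nu}+V_{\mu\nu}-A_{\mu\nu}\right]u(P),
\end{multline}
with $H_\nu=\langle\pi^-\etap|\bar d\gamma_\nu u|0\rangle$. The first two terms are
the inner bremsstrahlung (IB), which is linear in the second class form factors.
The last two are structure dependent (SD). They are combinations of eight
gauge-invariant tensors, each vanishing at least linearly with $k$, in agreement
with Low's theorem \cite{Low}. Their form factors depend on
\begin{equation}
 z=\big(W^2,\ s,\ (p+k)^2\big)
\end{equation}
and will be left arbitrary. We write the spectrum as
$d\B/d\omega=f=f_{IB}+f_{int}+f_{SD}$.

Define a reduced amplitude $\lambda$, of dimension GeV$^{-1}$, through the spin
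average
\begin{equation}
 \overline{|\mathcal{M}_{SD}|^2}=4e^2G_F^2|V_{ud}|^2\,(P\cdot p')\,\omega^2\lambda^2 .
\end{equation}
In the $\tau$ frame the lepton tensor is $8P\cdot p'$ times an orthogonal projector
of rank two. Hence
$\omega^2\lambda^2\le\sum_{\epsilon,\nu}|\epsilon^{*\mu}(V-A)_{\mu\nu}|^2$, and
$\lambda$ is bounded as $\omega\to0$ whenever the form factors are.

Put $Q=P-k$, so that $Q^2=M^2-2M\omega$, and $s_\pm=(m_{\etap}\pm m_\pi)^2$.
Covariance gives $\int d\Phi_3\,p'^\mu=(Q^\mu/Q^2)\int d\Phi_3\,Q\cdot p'$ for the
$\pi\etap\nu_\tau$ phase space, and $Q\cdot p'=(Q^2-s)/2$. Splitting $d\Phi_3$ into
two-body factors, we get
\begin{equation}\label{j}
 \int d\Phi_3\,P\cdot p'=\frac{M(M-\omega)}{256\pi^3}\,j(Q^2),\qquad
 j(Q^2)=\int_{s_+}^{Q^2}\!ds\left(1-\frac{s}{Q^2}\right)^{2}
 \frac{\sqrt{(s-s_+)(s-s_-)}}{s}.
\end{equation}
Let $\Lambda^2(\omega)$ be the mean of $\lambda^2$ with the measure
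$P\cdot p'\,d\Phi_3$. We multiply by $1/(2M)$ and by the photon phase space
$\omega\,d\omega/(4\pi^2)$, and divide by
$\Gamma_\tau=G_F^2M^5/(192\pi^3\B_e)$, where $\B_e$ is the electronic branching
fraction. With no expansion in $\omega$, this gives
\begin{equation}\label{fSD}
 f_{SD}=\kappa\,\Lambda^2(\omega)\,\Phi(\omega)\,\omega^3,\qquad
 \kappa=\frac{3\alpha}{2\pi}\B_e|V_{ud}|^2\frac{j(M^2)}{M^4},\qquad
 \Phi=\left(1-\frac{\omega}{M}\right)\frac{j(Q^2)}{j(M^2)}.
\end{equation}

We need bounds on $\kappa$ and $\Phi$. The last factor in the integrand of $j$ is
below one, so $j(M^2)\le M^2(1-s_+/M^2)^3/3$. Since $j$ increases with $Q^2$,
$\Phi$ decreases from $\Phi(0)=1$. For a lower bound, substitute
$s=s_++t(Q^2-s_+)$:
\begin{equation}
 j(Q^2)=\frac{(Q^2-s_+)^{7/2}}{Q^4}\int_0^1dt\,(1-t)^2\sqrt t\;\frac{\sqrt{s-s_-}}{s}.
\end{equation}
Let $y=(Q^2-s_+)/(M^2-s_+)=1-\omega/\omega_m$, where $\omega_m=(M^2-s_+)/(2M)$ is
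the endpoint of the spectrum. At fixed $t$, $1/s$ is at least its value for $y=1$,
and $s-s_-$ is at least $y$ times its value for $y=1$. Therefore
\begin{equation}\label{Phi}
 \Phi(\omega)\ge\frac{(1-\omega/M)(1-\omega/\omega_m)^4}{(1-2\omega/M)^2}.
\end{equation}
Table~\ref{kin} gives the values for $M=1.7769\GeV$, $\B_e=0.1782$,
$|V_{ud}|=0.9737$ and the meson masses of Ref.~\cite{PDG}.

\begin{table}[!ht]
\caption{Kinematic constants of the SD spectrum.}\label{kin}
\centering
\begin{tabular}{cccc}\hline\hline
 & $\omega_m$ (MeV) & $\kappa$ (GeV$^{-2}$) & $\Phi(100\MeV)$\\\hline
 $\eta$ & 755.5 & $\le3.9\times10^{-5}$ & $\ge0.679$\\
 $\eta'$ & 549.6 & $\le1.5\times10^{-5}$ & $\ge0.536$\\\hline\hline
\end{tabular}
\end{table}

\section{Size of the bremsstrahlung contribution}

The IB rate is part of the radiative correction to the signal, whose branching
fraction we call $\B_0$. Its interference with the SD term depends on the unknown
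form factors, so it has to be bounded. Let $b$ be the maximum of
$\omega f_{IB}/\B_0$ over the soft region that will survive the subtraction,
$\omega<26\MeV$. The leading term of Low's expansion gives
\begin{equation}
 \frac{\omega f_{IB}}{\B_0}=\frac{\alpha}{\pi}
 \left\langle\frac1v\ln\frac{1+v}{1-v}-2\right\rangle+\mathcal{O}(\omega),
\end{equation}
where $v$ is the pion velocity in the $\tau$ frame and the mean is over signal
events. The pion energy is below $0.81\GeV$, so the leading term is below
$7\times10^{-3}$. We use this value for $b$ in numerical estimates. In the same
region, the Cauchy--Schwarz inequality and $\Phi\le1$ give
\begin{equation}\label{CS}
 |f_{int}|\le2\sqrt{f_{IB}f_{SD}}\le2\sqrt{b\,\B_0\,\kappa}\;\Lambda(\omega)\,\omega .
\end{equation}

\section{Cancellation from the photon energy}\label{simple}

From here on we make three assumptions:
\begin{itemize}
\item[(i)] the decay is treated at order $\alpha$, so at most one photon is radiated;
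\item[(ii)] the $\tau$ is unpolarized and has a fixed energy $\gamma M$ in the
centre-of-mass (CM) frame, as in $e^+e^-\to\tau^+\tau^-$ at lowest order in QED
with unpolarized beams;
\item[(iii)] detected particles are correctly identified and measured.
\end{itemize}
In this section the efficiency for the $\pi\etap$ pair is also taken to be
constant. Section~\ref{general} removes that restriction.

Let $E$ be the photon energy in the CM frame and $D=\gamma+\sqrt{\gamma^2-1}$. At a
collision energy of $10.58\GeV$, $D=5.781$. By (ii) the photon is isotropic in the
$\tau$ frame, so at fixed $\omega$ and $s$ the energy $E$ is uniform on
$[\omega/D,D\omega]$. If each event has a weight $w(E)$, the mean weight is
\begin{equation}\label{Kdef}
 K(\omega)=\frac{I(D\omega)-I(\omega/D)}{(D-D^{-1})\,\omega},\qquad
 I(E)=\int_0^Ew(E')\,dE'.
\end{equation}
Photons below a threshold $E_c$ are not seen. Those events look like signal, so
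$w=1$ for $E<E_c$. A veto sets $w=0$ above $E_c$. For $E_c=100\MeV$ it lets through
some photons with $\omega$ as large as $DE_c=578\MeV$.

Instead, choose $E_1=xE_c$ with $1<x\le D^2$, and define $w$ recursively by
\begin{equation}\label{w}
 w(E)=\begin{cases}1,&E<E_c,\\ -w_1,&E_c\le E<E_1,\\ D^{-2}\,w(E/D^2),&E\ge E_1,\end{cases}
 \qquad w_1=\frac{1-x/D^2}{x-1}.
\end{equation}
By the last line, $I(E)-I(E/D^2)$ is constant for $E\ge E_1$. Its value at $E_1$ is
$E_c-w_1(E_1-E_c)-E_1/D^2=0$. Thus $K$ vanishes for $\omega\ge\omega_1\equiv E_1/D$.
For $\omega\le\omega_c\equiv E_c/D$ the whole box lies below threshold and $K=1$.
In between, $\omega/D<E_c<D\omega<E_1$, so the numerator of Eq.~(\ref{Kdef}) is
linear in $\omega$ and is fixed by its two end values. We conclude that
\begin{equation}\label{K}
 \boxed{\;K(\omega)=\begin{cases}1,&\omega\le\omega_c,\\[2pt]
 \dfrac{\omega_c}{\omega}\,\dfrac{\omega_1-\omega}{\omega_1-\omega_c},&\omega_c<\omega<\omega_1,\\[8pt]
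 0,&\omega\ge\omega_1.\end{cases}\;}
\end{equation}
\emph{The expected weighted yield keeps the whole signal and receives no
contribution from decays with $\omega\ge\omega_1$.} The amplitude has not been
used, so this holds for all form factors, for the SD, IB and interference terms
alike, and in each bin of $s$. Since $0\le K\le1$, the result is at least as clean
as an ideal rest-frame cut at $\omega_1$. Taking $x\to1$ brings $\omega_1$
arbitrarily close to $\omega_c$. No weight can do better, because $w=1$ below $E_c$
forces $K=1$ below $\omega_c$.

Our reference choice is $E_c=100\MeV$ and $x=3/2$, for which $\omega_c=17.3\MeV$
and $\omega_1=25.9\MeV$. The largest photon energy, $D\omega_m$, is $4.37\GeV$ for
the $\eta$ and $3.18\GeV$ for the $\eta'$. The four bins of Table~\ref{weights}
therefore suffice, and the $\eta'$ needs only three. As a check, $\omega=100\MeV$
fills the range $17.3$--$578.1\MeV$, and $82.7-1.910\times50+0.02992\times428.1$
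vanishes to the accuracy shown.

\begin{table}[!ht]
\caption{Weights that cancel all radiative decays with $\omega>26\MeV$ at a
collision energy of $10.58\GeV$. The first bin includes events with no photon.}
\label{weights}
\centering
\begin{tabular}{ccccc}\hline\hline
 $E$ (MeV) & $<100$ & $100$--$150$ & $150$--$3342$ & $3342$--$5013$\\\hline
 $w$ & $1$ & $-1.910$ & $0.02992$ & $-0.0572$\\\hline\hline
\end{tabular}
\end{table}

Photons are also lost along the beams. Suppose that they are detected only for
$|\cos\theta|<c$ in the CM frame, with a known efficiency $\varepsilon_\gamma$ that
is bounded away from zero for $E>E_c$. The $\tau$ direction is distributed as
$1+c_2P_2(\cos\theta_\tau)$, with $c_2=\beta^2/(3-\beta^2)<1/2$ and $\beta$ the
$\tau$ velocity. The photon azimuth about that direction is uniform. By the
addition theorem for Legendre polynomials, at fixed $\omega$, $s$ and $E$ the
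density of $\cos\theta$ is
\begin{equation}\label{ang}
 \tfrac12\left[1+c_2P_2(\cos\theta_{\tau\gamma})P_2(\cos\theta)\right].
\end{equation}
As $P_2\ge-1/2$, a fraction of at least $(1-c)[1-c(1+c)/8]$ of the photons escapes,
however low the threshold is. For $c=0.9$ this is $7.8\%$. With the {\RCT} rates,
any veto then leaves at least $2.3\times10^{-6}$ for the $\eta$ and
$1.7\times10^{-7}$ for the $\eta'$.

This loss can also be subtracted. The function
\begin{equation}
 h(t)=\frac1c\left[1+\frac52\left(\frac1{c^2}-1\right)P_2(t/c)\right]
\end{equation}
satisfies $\int_{-c}^ch(t)\,t^n\,dt=\int_{-1}^1t^n\,dt$ for $n=0,1,2$. Its integral
over $|t|<c$ against the density (\ref{ang}) is therefore one. Give weight one to
events with no detected photon, and weight
\begin{equation}\label{wang}
 1-\frac{h(\cos\theta)}{\varepsilon_\gamma}\,[1-w(E)]
\end{equation}
to the others. At fixed $\omega$, $s$ and $E$ the mean weight is again $w(E)$, so
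Eq.~(\ref{K}) is unchanged. For $c=0.9$, $h$ lies between $0.78$ and $1.77$.

\section{Cancellation for an arbitrary acceptance}\label{general}

Cuts on the $\pi$ and the $\etap$ bias the photon direction in a way that depends
on the form factors. We now let the detection probabilities be any known functions
of the CM momenta $p$, $p_0$ and $k$. The $\tau$ direction may have any known
distribution, and it need not be reconstructed.

Fix $z$ in the interior of the physical region, and a standard configuration of
$p$, $p_0$ and $k$ in the rest frame of $W$. The three CM momenta are then
equivalent to $\xi=(\mathbf W,R)$. Here $\mathbf W$ is their total three-momentum,
and $R\in SO(3)$ rotates the standard configuration into the actual one in the $W$
frame reached by a pure boost. Let $\mathbf n'$ be the neutrino direction in that
frame and $\mathbf n=R^{-1}\mathbf n'$.

In the standard configuration the amplitude (\ref{amp}) is linear in ten complex
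numbers that do not depend on $\mathbf n$. Two specify $H_\nu$, and eight are the
components of $\epsilon^{*\mu}(V^{SI}+V-A)_{\mu\nu}$ for the two photon
polarizations. Hence $\overline{|\mathcal M|^2}$, as a function of $\mathbf n$,
belongs to a known real vector space $\mathcal F_z$ of dimension at most 100. Its
elements are real analytic on the sphere, since the only denominator is
$P\cdot k>0$. If IB is dropped, $\mathcal F_z$ may be taken to be the
nine-dimensional space of spherical harmonics with $l\le2$. Let $F_i$ be a basis of
$\mathcal F_z$.

Let $\mu_z$ be the distribution of events at this $z$, including the detector
response, for a constant matrix element. The true distribution is
$F(\mathbf n)\,d\mu_z$ for an unknown $F\in\mathcal F_z$. Denote by $S$ the events
in which the $\pi$, the $\etap$ and the photon are detected, and by $L$ those in
which only the photon is lost. We call $z$ \emph{visible} if $\mu_z(S)>0$. Let
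$\varphi_i(\xi)$ be the $\mu_z$-mean of $F_i(\mathbf n)$ at given $\xi$, and define
\begin{equation}\label{gram}
 C_{ij}=\int_S\varphi_i\varphi_j\,d\mu_z,\qquad m_j=\int_LF_j\,d\mu_z,\qquad
 w_z(\xi)=-\sum_{i,j}\varphi_i(\xi)\,(C^{-1})_{ij}\,m_j .
\end{equation}
None of these quantities involves a form factor. The probability of being in $S$
depends only on $\xi$, so
$\int_Sw_zF_j\,d\mu_z=\int_Sw_z\varphi_j\,d\mu_z=-m_j$. By linearity,
\begin{equation}\label{cancel}
 \boxed{\;\int_LF\,d\mu_z+\int_Sw_z\,F\,d\mu_z=0\qquad\text{for every }F\in\mathcal F_z .\;}
\end{equation}
\emph{At every visible $z$, the weighted events with a photon cancel exactly those
in which it was lost.}

To complete the proof we must show that $C$ is invertible at every visible $z$. A
null vector of $C$ would give a nonzero $F\in\mathcal F_z$ whose conditional mean
$\varphi(\xi)$ vanishes almost everywhere on $S$. We show in three steps that this
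forces $F=0$.

First, energy conservation in the CM frame reads
\begin{equation}
 \gamma M-W^0=\frac{M^2-W^2}{2W^2}\,\big(W^0+|\mathbf W|\cos\psi\big),
\end{equation}
where $\psi$ is the angle between $\mathbf n'$ and $\mathbf W$. At given
$\mathbf W$, the direction $\mathbf n'$ thus has some probability distribution
$\sigma_{\mathbf W}$ on a circle of angular radius $\psi$ about $\mathbf W$. Under
$\mu_z$ the rotation $R$ is uniform and independent of $\mathbf W$ and
$\mathbf n'$, so
\begin{equation}
 \varphi(\mathbf W,R)=\int F(R^{-1}\mathbf n')\,d\sigma_{\mathbf W}(\mathbf n').
\end{equation}
This is real analytic in $R$. As $\mu_z(S)>0$, Fubini's theorem gives a set of
$\mathbf W$ of positive probability for each of which $\varphi$ vanishes on a set
of $R$ of positive measure. Since $SO(3)$ is connected, it then vanishes for all
$R$.

Second, $W^0$ is uniformly distributed under $\mu_z$, and each value of $\cos\psi$
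arises from at most two values of $W^0$. The Legendre polynomials have countably
many zeros in all. We can therefore choose $\mathbf W$ in the above set with
$P_l(\cos\psi)\ne0$ for every $l$.

Third, for this $\mathbf W$ replace $R$ by $R_\chi R$, where $R_\chi$ is the
rotation by $\chi$ about $\mathbf W$, and average over $\chi$. This shows that the
mean of $F$ vanishes on every circle of angular radius $\psi$. By the addition
theorem, such a mean multiplies the harmonic component of degree $l$ by
$P_l(\cos\psi)$. All components of $F$ therefore vanish, as required. This last
step is Ungar's argument for functions on the sphere \cite{Ungar}.

Each $w_z$ is bounded, but not necessarily uniformly in $z$. To integrate over $z$
one uses $w_z$ where $\sup|w_z|\le n$, and an ordinary veto elsewhere. As
$n\to\infty$ these regions exhaust the visible points, and by dominated convergence
the uncancelled rate tends to that of the invisible ones. The weight one of the
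events without a photon may also be replaced by any bounded function of $p$ and
$p_0$, inserted in $m_j$. Mass and angular distributions are then subtracted as
well.

It remains to find the visible points. At given $z$, $\omega$ is largest when the
photon and the neutrino are back to back in the $W$ frame, where
\begin{equation}
 \omega_{\max}(z)=\frac M2\left(1-\frac{s}{W^2}\right).
\end{equation}
Take the lowest-order $\tau$ distribution, and suppose that the efficiencies are
nonzero throughout $|\cos\theta|<c$ with $c>3/4$, for photons only when $E>E_c$. If
$\omega_{\max}>\omega_c$, an open set of configurations has $E>E_c$. A random
rotation of the whole event places all three particles in the acceptance with
probability at least $1-3(1-c)>0$, so $z$ is visible. Every invisible decay
therefore has $\omega\le\omega_c$, the same limit as in Section~\ref{simple}.

The construction also removes $\tau\to\pi\etap\pi^0\nu_\tau$. This is a leading
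background in the $\eta$ channel \cite{Bobrov}, and it feeds the samples with zero
and one extra photon. Replace $k$ by the $\pi^0$ momentum and $\mathcal F_z$ by the
harmonics with $l\le2$. Let $S$ be the events with both photons of the $\pi^0$
detected, and insert in $m_j$ the bounded weights already given to the other two
samples. The $\pi^0$ decays isotropically, so the detection probability again
depends only on $\xi$, and the proof is unchanged. By (i), the new weights affect
neither the signal nor the radiative decay. With the acceptance above, every $z$ is
now visible. Indeed, a $\pi^0$ emitted along the $\tau$ direction has energy at
least $\gamma m_{\pi^0}=0.40\GeV>2E_c$, and $1-4(1-c)>0$.

\section{Background left in the search for SCC}

We return to the explicit weights of Section~\ref{simple}. The expected weighted
yield per $\tau$, corrected for the hadronic efficiency, is
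\begin{equation}
 \B_{sig}+\delta_{SD}+\delta_{int},\qquad
 \delta_{SD}=\int_0^{\omega_1}\!Kf_{SD}\,d\omega,\qquad
 \delta_{int}=\int_0^{\omega_1}\!Kf_{int}\,d\omega .
\end{equation}
Here $\B_{sig}$ is the signal with its virtual corrections and its bremsstrahlung
weighted by $K$. It is infrared finite because $K=1$ near $\omega=0$. From
Eq.~(\ref{K}),
\begin{equation}\label{mom}
 \int K\omega\,d\omega=\frac x2\,\omega_c^2,\qquad
 \int K\omega^3d\omega=\frac{x+x^2+x^3}{12}\,\omega_c^4 .
\end{equation}
Let $\Lambda_*$ be the supremum of $\Lambda(\omega)$ for $\omega<\omega_1$.
Eqs.~(\ref{fSD}) and (\ref{CS}), together with $x+x^2+x^3\ge3x^2$, give
\begin{equation}\label{bound}
 0\le\delta_{SD}\le\bar\delta\equiv
 \kappa\Lambda_*^2\,\frac{x+x^2+x^3}{12}\,\frac{E_c^4}{D^4},\qquad
 |\delta_{int}|\le2\sqrt{b\,\B_0\,\bar\delta}\,.
\end{equation}
For the reference choice and Table~\ref{kin},
\begin{equation}\label{abs}
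 \bar\delta(\eta)\le2.1\times10^{-12}\,(\Lambda_*\cdot1\GeV)^2,\qquad
 \bar\delta(\eta')\le8\times10^{-13}\,(\Lambda_*\cdot1\GeV)^2 .
\end{equation}
No hadronic model enters here. To leave $10^{-7}$ in the $\eta'$ channel, the form
factors would have to give $\Lambda_*>350\GeV^{-1}$. For comparison, the scale set
by the chiral anomaly is $m_{\eta'}/(4\pi^2F_\pi^2)\simeq3\GeV^{-1}$.

To compare with the veto for the same form factors, let $\bar\Lambda^2$ be the mean
of $\Lambda^2$ over $\omega<E_c=100\MeV$ with weight $\Phi\omega^3$, and set
\begin{equation}
 r=\Lambda_*/\bar\Lambda .
\end{equation}
If the SD amplitude is linear in $\omega$ over this range, in the sense that
$\Lambda$ is constant, then $r=1$. As $\Phi$ decreases,
$\B_{100}\ge\kappa\bar\Lambda^2\Phi(E_c)E_c^4/4$, and so
\begin{equation}\label{ratio}
 \boxed{\;\frac{\delta_{SD}}{\B_{100}}\le\frac{\bar\delta}{\B_{100}}\le
 \frac{x+x^2+x^3}{3D^4\,\Phi(E_c)}\;r^2 .\;}
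\end{equation}
With $D^4=1117$ and $x=3/2$, the coefficient of $r^2$ is below $3.14\times10^{-3}$
for the $\eta$ and $3.97\times10^{-3}$ for the $\eta'$.

Take the {\RCT} values (\ref{B100}), which are the larger of the two published
estimates, and the smallest predicted $\eta'$ signal, $\B_0=10^{-7}$. The total
bias is then
\begin{equation}\label{bias}
 \frac{|\delta_{SD}+\delta_{int}|}{\B_0}\le0.008\,r^2+0.015\,r .
\end{equation}
This is $2.3\%$ for $r=1$ and $12\%$ for $r=3$, against $200\%$ with the veto. For
the $\eta$, with $\B_0=1.7\times10^{-5}$ and $r=1$, it is below $0.3\%$, against
$7\%$. The beams of Belle II have energies of 7 and 4 GeV. If the threshold must be
at least 100 MeV in the laboratory in every direction, it suffices to scale $E_c$
and $E_1$ by $\sqrt{7/4}$. Then $\omega_1=34\MeV$, and at fixed $\Lambda_*$ the
bound $\bar\delta$ grows by $49/16$.

We have not computed $\Lambda_*$ or $r$ from QCD. Some information of this kind is
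unavoidable, because photons with $\omega<\omega_c$ are never seen. It can be
tested, however, with the same data. The yields for $x=2$ and $x=3/2$ differ by a
positively weighted integral of $f$ between 17 and 35 MeV. By Eq.~(\ref{mom}), for
constant $\Lambda^2\Phi$ the SD part of this difference is $0.96\,\delta_{SD}$. A
large remainder would therefore show up in the difference, unless it came from
hadronic structure confined to photon energies of about 17 MeV or less.

Negative weights have a statistical cost, which we bound for full photon coverage.
The recursion in Eq.~(\ref{w}) gives
$\int_{E_1}^\infty w^2dE\le D^{-2}\int_0^\infty w^2dE$. At fixed $\omega$,
therefore,
\begin{equation}
 \langle w^2\rangle\le\frac{E_c+w_1^2(E_1-E_c)}{(1-D^{-2})(D-D^{-1})\,\omega}
 <\frac{52\MeV}{\omega},
\end{equation}
and also $\langle w^2\rangle\le w_1^2<3.7$. Let $N$ be the number of $\tau$ decays
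times the hadronic efficiency, and $\B_{SD}$ the total SD branching fraction.
Neglecting the small IB and interference terms, the Poisson variance of the
measured branching fraction is at most
\begin{equation}
 \frac{\B_0+3.7\,\B_{100}+0.52\,(\B_{SD}-\B_{100})}{N}.
\end{equation}
For the $\eta'$ in {\RCT} this is $(\B_0+1.8\times10^{-6})/N$. As far as this
background is concerned, the signal exceeds five standard deviations for
$N=5\times10^9$ if $\B_0=10^{-7}$, and for $N=7\times10^7$ if $\B_0=10^{-6}$.
Unlike the model uncertainty of the veto, this error falls with luminosity.

\section{Conclusions}

The radiative background to $\tau\to\pi\etap\nu_\tau$ can be subtracted without a
model for its form factors. At Belle II energies, the weights of
Table~\ref{weights} turn a photon threshold of 100 MeV into a rest-frame cut at 26
MeV, about half the value that Ref.~\cite{GLR} considered out of reach. They can be
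corrected exactly for photons lost along the beams, which no veto removes. Exact
weights also exist for a general acceptance and for the background with a lost
$\pi^0$. Table~\ref{results} compares the remainder with the previous result.

\begin{table}[!ht]
\caption{SD background with a threshold of 100 MeV. The last two columns follow from
Eq.~(\ref{ratio}) and the central values of the third column, whose relative
uncertainty they share.}\label{results}
\centering
\begin{tabular}{ccccc}\hline\hline
 & SM signal \cite{EGR} & Veto \cite{Guevara} & Weights, $x=3/2$ & Limit $x\to1$\\\hline
 $\eta$ & $\sim1.7\times10^{-5}$ & $(1.2\pm0.6)\times10^{-6}$
 & $\le3.8\times10^{-9}\,r^2$ & $\le1.6\times10^{-9}\,r^2$\\
 $\eta'$ & $[10^{-7},10^{-6}]$ & $(2\pm1)\times10^{-7}$
 & $\le8.0\times10^{-10}\,r^2$ & $\le3.4\times10^{-10}\,r^2$\\\hline\hline
\end{tabular}
\end{table}

For $r$ of order one, the remainder is far below the signal over the whole range
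predicted for the $\eta'$. It could equal the lower end of that range only for
$r>11$. A sharper prediction of the signal, which Ref.~\cite{Guevara} regarded as
necessary in this channel, is then not needed to control the radiative background.

The cancellations (\ref{K}) and (\ref{cancel}) are exact under assumptions
(i)--(iii). An experimental analysis must still correct for initial-state and
multiple radiation, resolution, beam-related photons and any $\tau$ polarization
induced by the tag. We have not evaluated these effects, and no detector simulation
has been performed.

\end{document}
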